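\documentclass{amsart}
\usepackage{amsfonts}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HS}{\mathcal{H}_{\mathrm{S}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The Least Energy for a Measurement of Time]{The Least Energy for a Nondemolition Measurement of Quantum Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unsharp time observables which can be measured without disturbing the ideal time are determined, assuming neither covariance nor a clock model. For each of them the least energy that must be given to the system is found exactly, as an integral of relative entropies, and one measurement attains it in every state. It follows that, at energy $W$, the worst-case probability of an error larger than $a$ is at least $\frac18e^{-\pi aW/\hbar}$. The rate $\pi$ is shown to be optimal, and the next term of the exponent is found.
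\end{abstract}
\maketitle

\section{Introduction: The energy in the time representation.}

The ideal time of a quantum system $\mathrm{S}$ with a positive Hamiltonian $H$ is described by a non-orthogonal operator-valued measure \cite{Hol}. Belavkin and Perkins \cite{BP} showed that this measure has no covariant nondemolition realisation, and they obtained unsharp realisations from a clock with one-sided momentum, following a model for the phase \cite{BB}. This leaves open which unsharp measurements are possible, and how much energy they must give to the system.

Both questions are answered here. Let $p_t$ be the distribution of the reading when the ideal time is $t$. A nondemolition realisation exists exactly under the condition (\ref{crit}) below. In a state with time density $m$, the least possible gain of mean energy is
\begin{equation*}
\frac{\hbar}{2\pi}\iint\frac{D(p_t\|p_s)}{(t-s)^2}\,m(t)\,\dd s\,\dd t,
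\end{equation*}
where $D(p\|p')=\int\log(\dd p/\dd p')\,\dd p$ is the relative entropy. We also find all the continuous energy spectra which allow a nondemolition reading of time, and we derive the energy--confidence law (\ref{law}). Its exponential rate is $\pi$, where the prolate spheroidal states used for optimal confidence intervals \cite{IH,KB} give $2$ at the same mean energy.

From now on $\hbar=1$. The energy ranges over a Borel set $\Sigma\subseteq\R$ of positive measure, with a constant degeneracy described by a separable Hilbert space $\HH$. Unless stated otherwise $\Sigma=\R_+$, as in \cite{BP}. The system space $\HS\subseteq\LL=L^2(\R;\HH)$ consists of the functions
\begin{equation*}
h(t)=\frac1{\sqrt{2\pi}}\int_\Sigma e^{\ii\varepsilon t}\psi(\varepsilon)\,\dd\varepsilon,\qquad\psi\in L^2(\Sigma;\HH),
\end{equation*}
and $H=-\ii\,\dd/\dd t$. The multiplication $U_\lambda$ by $e^{\ii\lambda t}$ shifts the energy by $\lambda$. With $P$ the projector onto $\HS$, the ideal time is $\Pi(\Delta)=P1_\Delta P$. Its density in a state $\rho$ is written $m_\rho$, and equals $\|h(t)\|^2$ for a vector state. For $\Sigma=\R_+$ we have $\HS=H^2\otimes\HH$, where $H^2$ is the Hardy space of the upper half-plane, and we put $\EE(h)=\int\varepsilon\|\psi(\varepsilon)\|^2\dd\varepsilon\in[0,\infty]$.

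Let us call a function $r\geq0$ \emph{log-integrable} if it satisfies the Paley--Wiener condition $\int|\log r(t)|(1+t^2)^{-1}\dd t<\infty$. Such a function defines the outer function
\begin{equation*}
[r](z)=\exp\left\{\frac1{2\pi\ii}\int\left(\frac1{s-z}-\frac s{1+s^2}\right)\log r(s)\,\dd s\right\},\qquad\im z>0,
\end{equation*}
with $|[r]|^2=r$ a.e.\ on $\R$ and $[rr']=[r][r']$. We use two standard facts \cite{Dur,Lax}. First, if $r$ is also integrable, then $[r]\in H^2$ and the functions $e^{\ii\lambda t}[r]$, $\lambda\geq0$, span a dense subspace of $H^2$. Second, for $0\neq h\in H^2$ the function $m=|h|^2$ is log-integrable and $h=\theta[m]$, where $\theta$ is inner (bounded, analytic, and of modulus one on $\R$). By comparison with a nonzero component, $\|h(t)\|^2$ is log-integrable for nonzero vector-valued $h$ as well.

The energy can be expressed through these factors. For $u,v\geq0$ and integrable $r\geq0$ put
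\begin{gather}
\Phi(u,v)=u\log\frac uv-u+v=\sup_{\ell\in\R}\{u\ell-v(e^\ell-1)\}\geq0,\label{Phi}\\
J(r)=\frac1{2\pi}\iint\frac{\Phi(r(t),r(s))}{(t-s)^2}\,\dd s\,\dd t.\label{J}
\end{gather}
Then every $h=\theta[m]\in H^2$ satisfies
\begin{equation}
\EE(h)=J(m)+\int b_\theta(t)\,m(t)\,\dd t,\label{Car}
\end{equation}
where $b_\theta:\R\to[0,\infty]$ depends only on $\theta$, and vanishes if $\theta$ is constant. This is Carleson's formula \cite{Car}, \cite[Ch.~7]{EKMR}. In its original form it states that, for $F$ in the Hardy space of the disc, with infinite values allowed,
\begin{align*}
\frac1\pi\int|F'|^2\dd A={}&\iint\frac{(|F(\xi)|^2-|F(\xi')|^2)\log|F(\xi)/F(\xi')|}{|\xi-\xi'|^2}\,\frac{|\dd\xi|}{2\pi}\frac{|\dd\xi'|}{2\pi}\\
&+\int b(\xi)|F(\xi)|^2\frac{|\dd\xi|}{2\pi},
\end{align*}
where $\xi,\xi'$ run over the circle and $b\geq0$ is determined by the inner factor. The Cayley transform preserves the factorisation and the area integral, and it turns $|\dd\xi||\dd\xi'|/|\xi-\xi'|^2$ into $\dd s\,\dd t/(t-s)^2$. Plancherel's theorem gives $\EE(h)=2\int_{\im z>0}|h'|^2\dd A$, and $\Phi(u,v)+\Phi(v,u)=(u-v)\log(u/v)$. Together these give (\ref{Car}).

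Three properties of $\Phi$ and $J$ will be needed. Being a supremum of linear functions, $\Phi$ is positively homogeneous and subadditive, for integrals as well as for sums. So is $J$, which is also translation invariant. Next, for probability densities $p,p'$ with respect to a measure $\nu$ and for $u,v>0$, expanding the logarithm gives the chain rule
\begin{equation}
\int\Phi(up,vp')\,\dd\nu=\Phi(u,v)+uD(p\|p').\label{chain}
\end{equation}
Finally, if $r\neq0$ and $J(r)<\infty$, then $r$ is log-integrable, so that $J(r)=\EE([r])$. Indeed, choose $t$ with $0<u=r(t)<\infty$ for which the $s$-integral in (\ref{J}) is finite. The claim follows from $u\log^-v\leq\Phi(u,v)+|u\log u-u|$, from $\log^+v\leq v$, and from the boundedness in $s$ of $(t-s)^2/(1+s^2)$.

\section{The Admissible Unsharp Measurements of Time.}

A measurement with readings in a standard Borel space $Y$ is given by a separable apparatus space $\KK$, a projector-valued measure $Q$ on $Y$ acting in $\KK$, and an isometry $V:\HS\to\HS\otimes\KK$. Every completely positive instrument has this form \cite{Oz}. Omitting identity factors, the measured observable is $M(B)=V^\dagger Q(B)V$, and the final state, averaged over the readings, is $\rho'=\tr_\KK V\rho V^\dagger$. We call the measurement \emph{nondemolition} if it does not disturb the ideal time in the sense of \cite{HW}:
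\begin{equation}
V^\dagger\Pi(\Delta)V=\Pi(\Delta)\quad\text{for all Borel }\Delta\subseteq\R.\label{ND}
\end{equation}

Let us first take an arbitrary $\Sigma$ and show the following.

\smallskip
\emph{A measurement is nondemolition if and only if}
\begin{equation}
(Vh)(t)=\Theta(t)h(t)\label{mult}
\end{equation}
\emph{for a measurable family of isometries $\Theta(t):\HH\to\HH\otimes\KK$. There is such a measurement whose observable $M$ is not invariant under the free evolution if and only if, for some $\lambda\neq0$,}
\begin{equation}
\Sigma+\lambda\subseteq\Sigma\quad\text{up to a null set}.\label{shift}
\end{equation}

Clearly (\ref{mult}) implies (\ref{ND}). Conversely, (\ref{ND}) gives $\langle Vh,U_\lambda Vh'\rangle=\langle h,U_\lambda h'\rangle$ for all $\lambda\in\R$. So the map $\sum_jU_{\lambda_j}h_j\mapsto\sum_jU_{\lambda_j}Vh_j$, with $h_j\in\HS$, is well defined and isometric. Its domain is dense in $\LL$, since by Fubini's theorem a function vanishing a.e.\ on every translate of $\Sigma$ vanishes a.e. Thus $V$ extends to an isometry $\LL\to\LL\otimes\KK$ intertwining all the $U_\lambda$, and hence all bounded functions of $t$. Such an isometry is decomposable, which is (\ref{mult}). The multiplicative form of the reduction operators, postulated in \cite{BP}, is therefore a consequence of (\ref{ND}).

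Now let $\varphi\in L^\infty(\R)$ be a matrix element of $\Theta$. It multiplies scalar functions with energies in $\Sigma$ into functions of the same kind. If (\ref{shift}) fails for $\lambda$, choose $A\subseteq\Sigma$ of finite positive measure with $A+\lambda$ disjoint from $\Sigma$, and let $h$ correspond to $\psi=1_A$. Then $\varphi(t)h(t-s)$ is orthogonal to $e^{\ii\lambda t}h(t-s)$, that is,
\begin{equation*}
\int\varphi(t)e^{-\ii\lambda t}|h(t-s)|^2\dd t=0\quad\text{for all }s.
\end{equation*}
By Wiener's theorem \cite[Thm.~9.3]{Rud}, a bounded function annihilated by convolution with $k\in L^1$ has its Fourier spectrum among the zeros of $\hat k$. As $\int|h|^2\neq0$, the point $\lambda$ is not in the spectrum of $\varphi$. If this holds for all $\lambda\neq0$, then $\varphi$ is a bounded polynomial. So $\Theta$ is constant, $M$ acts on $\HH$ alone, and it commutes with the evolution.

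If instead (\ref{shift}) holds for some $\lambda\neq0$, then $S=U_\lambda|_{\HS}$ is an isometry of $\HS$, and the two reduction operators $\frac12(1\pm S)$ define a measurement of the form (\ref{mult}). The difference of its two effects evolves as $\frac12(e^{\ii\lambda s}S+e^{-\ii\lambda s}S^\dagger)$, which is not constant in $s$. This completes the proof. In particular, the time of a system with bounded spectrum cannot be read at all without disturbance, so the cut-off in the last example of \cite{BP} can apply only to the clock.

We return to $\Sigma=\R_+$. By an \emph{unsharp time} we mean an observable
\begin{equation}
M(B)=\int p_t(B)\,\Pi(\dd t),\label{M}
\end{equation}
where $p_t$ is a measurable family of probability measures on $Y$. For $\dim\HH=1$, (\ref{mult}) shows that every nondemolition measurement has an observable of this kind. Let us call $M$ \emph{admissible} if there are a $\sigma$-finite measure $\nu$ and a jointly measurable function $p(y|t)$ such that
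\begin{equation}
\begin{gathered}
p_t(\dd y)=p(y|t)\,\nu(\dd y)\quad\text{for a.e.\ }t,\\
t\mapsto p(y|t)\text{ is log-integrable for $\nu$-a.e.\ }y.
\end{gathered}\label{crit}
\end{equation}

\emph{An unsharp time has a nondemolition realisation if and only if it is admissible.}

\smallskip
The sufficiency is shown in the next section. For the necessity, let (\ref{mult}) realise (\ref{M}). The multiplication by $\Theta(t)^\dagger Q(B)\Theta(t)-p_t(B)$ has zero expectation on $\HS$, hence on each $U_{-\lambda}\HS$. The union of these spaces is dense in $\LL$, so this operator is zero. Therefore
\begin{equation}
\|1_\Delta Q(B)Vh\|^2=\int_\Delta p_t(B)\|h(t)\|^2\dd t.\label{joint}
\end{equation}
By the spectral theorem we may embed $\KK$ in $L^2(Y,\nu;\ell^2)$, with $\nu$ finite and $Q(B)$ acting as $1_B$. For a fixed $h\neq0$, the vector $Vh$ becomes a measurable function $F(y,t)$ with $F(y,\cdot)\in H^2\otimes\HH\otimes\ell^2$ for a.e.\ $y$. Applying (\ref{joint}) to a countable generating algebra of sets $B$ shows that $p(y|t)=\|F(y,t)\|^2/\|h(t)\|^2$ is a density of $p_t$ for a.e.\ $t$. This remains true when $\nu$ is restricted to those $y$ for which $F(y,\cdot)\neq0$. For such $y$ the density is a ratio of log-integrable functions, which proves (\ref{crit}).

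Under (\ref{crit}) almost all the $p_t$ are equivalent to $\nu$. This excludes the ideal case $p_t=\delta_t$, which is the negative result of \cite{BP}. For a covariant time, $p_t(\dd y)=q(t-y)\dd y$, it shows that $\nu$ has a density $n$ and that $q(t-y)=p(y|t)n(y)$ a.e. Hence a covariant time is admissible exactly when its error density $q$ is log-integrable. If $\int e^{cx}q(x)\dd x<\infty$ for some $c\neq0$, the inequality $\log q\leq e^{cx}q-cx$ shows that this fails. So Gaussian, exponentially decaying and bounded errors are all impossible, however wide they are. The obstruction is of the kind found by Khalfin \cite{Kh} for exponential decay laws.

\section{A Realisation with the Least Energy.}

Let $M$ be admissible. Take the apparatus space $L^2(Y,\nu)$ with $Q_0(B)=1_B$, and put
\begin{equation}
(V_0h)(y,t)=g_y(t)h(t),\qquad g_y=[p(y|\cdot)].\label{V0}
\end{equation}
The function $g_y(t)=\lim_ng_y(t+\ii/n)$ is jointly measurable, and $|g_y(t)|^2=p(y|t)$. So $V_0$ preserves the norm. For each nonzero scalar component $\theta[m]$ of $h$, the function $p(y|\cdot)m$ is integrable for a.e.\ $y$, and then
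\begin{equation}
g_y\,\theta[m]=\theta\,[p(y|\cdot)m]\in H^2.\label{fact}
\end{equation}
Thus $V_0$ maps into $\HS\otimes L^2(Y,\nu)$. It has the form (\ref{mult}) and it realises $M$, which proves the sufficiency of (\ref{crit}). Our main result is that this realisation is the best one.

\smallskip
\emph{Let $V$ be any nondemolition realisation of $M$, and let $\rho$ be any state. Then:}

\qquad(i) \emph{For every Borel $B\subseteq Y$ and every $\lambda\geq0$, the probability of a reading in $B$ together with a final energy below $\lambda$ is at least as large for $V_0$ as for $V$.}

\qquad(ii) \emph{The final mean energy satisfies}
\begin{equation}
\tr H\rho'\geq\tr H\rho+\int w(t)\,m_\rho(t)\,\dd t,\qquad w(t)=\frac1{2\pi}\int\frac{D(p_t\|p_s)}{(t-s)^2}\,\dd s,\label{main}
\end{equation}
\emph{with equality for $V=V_0$. Infinite values are allowed.}

\smallskip
Property (i) is an analogue, for measurements, of Robinson's minimum-delay property of outer filters \cite{Rob}. Its proof uses the familiar factorisation of an instrument through a minimal Naimark dilation \cite{HM}, the point being that (\ref{V0}) is such a dilation.

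Indeed, let $X\in L^2(Y,\nu;\HS)$ be orthogonal to all the vectors $Q_0(B)V_0h$. For each $h$ we then have $\langle X(y),g_yh\rangle=0$ for a.e.\ $y$. Take the countable family $h=e^{\ii\lambda t}[r]e_j$, with $r=(1+t^2)^{-1}$, rational $\lambda\geq0$, and a basis $\{e_j\}$ of $\HH$. For a.e.\ $y$ the vectors $g_yh=e^{\ii\lambda t}[p(y|\cdot)r]e_j$ span a dense subspace of $\HS$. So $X=0$.

The vectors $Q_0(B)V_0h$ and the vectors $Q(B)Vh$ have the same inner products, namely $\langle h,M(B\cap B')h'\rangle$. Consequently
\begin{equation*}
TQ_0(B)V_0h=Q(B)Vh
\end{equation*}
defines an isometry $T$ of the whole of $\HS\otimes L^2(Y,\nu)$ into $\HS\otimes\KK$. By (\ref{mult}), $TU_\lambda=U_\lambda T$ for $\lambda\geq0$. In both spaces the range of $U_\lambda$ is the subspace where $H\geq\lambda$. Hence, for every $X$,
\begin{equation*}
\|1_{H<\lambda}TX\|\leq\inf_{X'}\|TX-U_\lambda TX'\|=\inf_{X'}\|X-U_\lambda X'\|=\|1_{H<\lambda}X\|.
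\end{equation*}
Putting $X=Q_0(B)V_0h$ gives (i) for vector states, and mixtures follow by linearity.

By (i) with $B=Y$, it remains only to prove equality in (\ref{main}) for $V_0$. Both sides are additive over the eigenvectors of $\rho$ and over their scalar components, so we may take $h=\theta[m]\in H^2$. The chain rule (\ref{chain}) and Tonelli's theorem give
\begin{equation}
\int J(p(y|\cdot)m)\,\nu(\dd y)=J(m)+\int w\,m\,\dd t.\label{Jchain}
\end{equation}
By (\ref{fact}), the vectors $g_yh$ all have the same inner factor $\theta$. Applying (\ref{Car}) to each of them, and using $\int p(y|t)\nu(\dd y)=1$, we obtain
\begin{equation*}
\int\EE(g_yh)\,\nu(\dd y)=J(m)+\int w\,m\,\dd t+\int b_\theta\,m\,\dd t=\EE(h)+\int w\,m\,\dd t.
\end{equation*}
The left side is the final mean energy, and (ii) is proved.

The same formula covers the inadmissible times, because for them $\int w\,m_\rho\,\dd t=\infty$ in every state. Suppose, on the contrary, that this integral is finite. Since $m_\rho>0$ a.e., we have $w<\infty$ a.e., so $p_t$ and $p_s$ are equivalent for almost every pair $(t,s)$. Choose $t_0$ with $w(t_0)<\infty$ such that $\nu=p_{t_0}$ is equivalent to a.e.\ $p_s$, and take jointly measurable densities $p(y|s)$. Then $\int|\log p(y|s)|\,\nu(\dd y)\leq D(p_{t_0}\|p_s)+2$, and integration against $(1+s^2)^{-1}$ gives (\ref{crit}).

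For a covariant time, $w$ is the constant $J(q)$. The clock of \cite{BP} has the reduction operators $f(t-y)$, with $f\in H^2$ normalised, and its error density is $q=|f|^2$. By Plancherel's theorem in $y$, it shifts the energy by a random amount with mean $\EE(f)$. By (\ref{Car}) it is therefore optimal when $f=[q]$. As a check, the first example of \cite{BP} has the Cauchy density $q(x)=\lambda/\pi(x^2+\lambda^2)$. Here $D(p_t\|p_s)=\log(1+(t-s)^2/4\lambda^2)$, so $w=1/2\lambda$, which is indeed the mean of its energy density $2\lambda e^{-2\lambda\varepsilon}$.

One non-covariant example will be needed. The functions $g_\pm=\frac12(1\pm e^{\ii\pi t})$ have positive real part in the upper half-plane, so they are outer up to constant phases. They realise the two-valued time
\begin{equation*}
p^\chi_t=(\chi(t),1-\chi(t)),\qquad\chi(t)=\cos^2(\pi t/2),
\end{equation*}
and give $\rho'=\frac12\rho+\frac12U_\pi\rho U_\pi^\dagger$. The energy gain is $\pi/2$. Applying (ii) to the state $[q]$, we find that
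\begin{equation}
\frac1{2\pi}\iint\frac{D(p^\chi_t\|p^\chi_s)}{(t-s)^2}\,q(t)\,\dd s\,\dd t=\frac\pi2\label{binary}
\end{equation}
for every probability density $q$ with $J(q)<\infty$.

\section{The Sharpest Measurement of Time at a Given Energy.}

Now let $Y=\R$. By (\ref{joint}), the reading $y$ and the result $t$ of a subsequent ideal measurement have the joint distribution $p_t(\dd y)m_\rho(t)\dd t$. Define the \emph{cost} $W$ of a measurement as the supremum of $\tr H\rho'-\tr H\rho$ over the states of finite mean energy. For a Borel loss function $L\geq0$, define its \emph{risk} as the essential supremum over $t$ of $\int L(t-y)p_t(\dd y)$.

\smallskip
\emph{Over all nondemolition measurements of unsharp times with risk at most $\eta$, covariant or not, the infimum of the cost is}
\begin{equation}
W_*=\inf\left\{J(q):q\geq0,\ \int q=1,\ \int Lq\leq\eta\right\}.\label{var}
\end{equation}

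Indeed, each such $q$ with $J(q)<\infty$ is realised by the clock $f=[q]$ at the cost $J(q)$. Conversely, apply a measurement of risk at most $\eta$ to a state with time density $m$ and with $J(m)\leq\delta$; the Cauchy example shows that $\delta>0$ may be arbitrarily small. The error $x=t-y$ has the density
\begin{equation*}
q(x)=\int p(y|x+y)\,m(x+y)\,\nu(\dd y),
\end{equation*}
and $\int Lq\leq\eta$. The subadditivity and translation invariance of $J$, with (\ref{Jchain}) and (\ref{main}), give $J(q)\leq J(m)+\int w\,m\leq\delta+W$. This proves (\ref{var}).

We evaluate (\ref{var}) for (a) the mean square error and (b) the probability of an error exceeding a given tolerance.

\medskip
(a) Let $L(x)=x^2$ and $\eta=\sigma^2$. Here (\ref{var}) reduces to the problem for states solved by Brunetti and Fredenhagen \cite{BF}. Let $-\zeta=-2.338\ldots$ be the first zero of the Airy function. For $\Lambda>0$, the operator $-\Lambda\,\dd^2/\dd\varepsilon^2+\varepsilon$ on $\R_+$, with the Dirichlet condition, has the lowest eigenvalue $\zeta\Lambda^{1/3}$ and the ground state $\mathrm{Ai}(\Lambda^{-1/3}\varepsilon-\zeta)$. Write $f_\Lambda$ for this state, normalised, in the time representation. Then
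\begin{equation}
J(r)+\Lambda\int t^2r\geq\zeta\Lambda^{1/3}\int r,\qquad\EE(f_\Lambda)+\Lambda\|tf_\Lambda\|^2=\zeta\Lambda^{1/3},\label{Airy}
\end{equation}
for all integrable $r\geq0$. To see the inequality, suppose that $r\neq0$ and that its left side is finite. The energy wavefunction $\psi$ of $[r]$ then has a square-integrable derivative on $\R$ and vanishes on $\R_-$. So $\psi(0)=0$, and the left side is the quadratic form of the above operator at $\psi$.

It follows that $W_*\geq\zeta\Lambda^{1/3}-\Lambda\sigma^2$ for all $\Lambda$, with equality when $\|tf_\Lambda\|=\sigma$. Maximising over $\Lambda$ gives
\begin{equation*}
\sigma W_*=2(\zeta/3)^{3/2}=1.376\ldots.
\end{equation*}
Thus the constant found in \cite{BF} for the preparation of states is also the exact constant for nondemolition measurements.

\medskip
(b) Let $L$ be the indicator of $|x|>a$, let $0<\eta<1$, and put $\Lambda=\pi^{-1}\log(1/\eta)$.

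\smallskip
\emph{Every nondemolition measurement of an unsharp time with cost $W$ and risk at most $\eta$ satisfies}
\begin{equation}
\eta\geq\tfrac18e^{-\pi aW}.\label{tail}
\end{equation}
\emph{As $\eta\to0$, the least cost is given by}
\begin{equation}
aW_*=\Lambda+\zeta\Lambda^{1/3}+O(\log\Lambda).\label{law}
\end{equation}

Stretching a probability density by the factor $a$ divides $J$ by $a$, so we take $a=1$. Put $I=(-1,1)$ and $I'=\R\setminus I$. We shall use $1-\chi\leq\pi^2t^2/4$ on $\R$, and $\chi\leq1-t^2$ on $I$. All implied constants are absolute.

We begin with (\ref{tail}). Let $q$ be a probability density with $\int_{I'}q\leq\eta$. Denote by $J_0$ and $J_1$ the parts of $J(q)$ coming from $(t,s)\in I\times I$ and from $(t,s)\in I\times I'$ respectively. In $J_1$ replace $(t-s)^{-2}$ by the smaller kernel $\kappa(t,s)=\min\{(t-s)^{-2},4\}$. For $t\in I$,
\begin{equation*}
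\int_{I'}\kappa(t,s)\,\dd s=\begin{cases}2/(1-t^2),&|t|\leq\frac12,\\4|t|+1/(1+|t|),&|t|\geq\frac12.\end{cases}
\end{equation*}
Both expressions are at least $2(1+t^2)$, the second because $1/(1+|t|)\geq\frac12\geq2(1-|t|)^2$. For $s\in I'$ we have $\int_I\kappa(t,s)\dd t\leq4$. Now take $\ell=\pi\Lambda$ in (\ref{Phi}), so that $e^\ell=1/\eta$, and write $\mu=\int_It^2q$. This gives
\begin{equation*}
2\pi J_1\geq2\pi\Lambda(1-\eta+\mu)-4(1-\eta).
\end{equation*}
Since $\eta(\pi\Lambda-2)\leq e^{-3}$ and $2+e^{-3}<\log8$, we obtain
\begin{equation}
J_1\geq\Lambda+\Lambda\mu-\pi^{-1}\log8.\label{J1}
\end{equation}
With (\ref{var}), this proves (\ref{tail}).

For the lower bound in (\ref{law}) we may assume that $J(q)\leq\Lambda+\zeta\Lambda^{1/3}$. Then $\mu=O(\Lambda^{-2/3})$ by (\ref{J1}). If $\psi$ is the energy wavefunction of $[q]$, the Schwarz inequality gives $|\psi*\psi|^2(\varepsilon)\leq\varepsilon\,(|\psi|^2*|\psi|^2)(\varepsilon)$, and so
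\begin{equation}
\int q^2=\frac1{2\pi}\|\psi*\psi\|^2\leq\frac{J(q)}\pi=O(\Lambda).\label{L2}
\end{equation}
We shall apply (\ref{Airy}) to
\begin{equation*}
r=r_0+r_1,\qquad r_0=1_I\chi q,\qquad r_1=\Lambda^{-1}(1+t^2)^{-2}.
\end{equation*}
Note that $J(r_1)\leq\Lambda^{-1}\EE((t+\ii)^{-2})=O(1)$. To bound $J(r)-J(r_1)$, we estimate the difference
\begin{equation*}
R(t,s)=\Phi(r(t),r(s))-\Phi(r_1(t),r_1(s))
\end{equation*}
in the four regions of the plane.

On $I'\times I'$ it vanishes. On $I\times I$, subadditivity and the chain rule (\ref{chain}) give
\begin{equation*}
R\leq\Phi(r_0(t),r_0(s))\leq\Phi(q(t),q(s))+q(t)D(p^\chi_t\|p^\chi_s),
\end{equation*}
which by (\ref{binary}) contributes at most $J_0+\pi/2$. On $I'\times I$ we have $R\leq\Phi(0,r_0(s))=r_0(s)$. As $\int_{I'}(t-s)^{-2}\dd t=2/(1-s^2)$, this contributes at most $1/\pi$. On $I\times I'$, the convexity of $\Phi$ in its first argument gives
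\begin{equation*}
R\leq r_0(t)\log\frac{r(t)}{r_1(s)}\leq\chi(t)q(t)\left\{\log(1+\Lambda q(t))+2\log(1+s^2)\right\}.
\end{equation*}
For $t\in I$, splitting at $|s|=2$ shows that $\int_{I'}(1+\log(1+s^2))(t-s)^{-2}\dd s$ is at most a constant times $1/(1-t^2)$. So the last region contributes at most a constant times
\begin{equation*}
1+\int q\log(1+\Lambda q)\leq1+\log\left(1+\Lambda\int q^2\right)=O(\log\Lambda),
\end{equation*}
by Jensen's inequality and (\ref{L2}).

Altogether $J(r)\leq J_0+O(\log\Lambda)$. Moreover,
\begin{equation*}
\Lambda\int t^2r\leq\Lambda\mu+\frac\pi2,\qquad\int r\geq1-\eta-\frac{\pi^2}4\mu=1-O(\Lambda^{-2/3}).
\end{equation*}
Hence (\ref{Airy}) gives $J_0+\Lambda\mu\geq\zeta\Lambda^{1/3}-O(\log\Lambda)$. Adding (\ref{J1}), we find
\begin{equation*}
J(q)\geq J_0+J_1\geq\Lambda+\zeta\Lambda^{1/3}-O(\log\Lambda).
\end{equation*}

It remains to exhibit a clock which reaches this value. Write $f=f_\Lambda$, and take
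\begin{equation}
h=f\,g_+\,\beta,\qquad\beta(z)=\exp\left(\frac{\ii\Lambda}2\log\frac{1+z}{1-z}\right).\label{clock}
\end{equation}
In the upper half-plane the logarithm has imaginary part in $(0,\pi)$. So $\beta$ is bounded and analytic, and $h\in H^2$. On the real line, $|\beta|^2=1$ in $I$ and $|\beta|^2=\eta$ in $I'$, while $\beta'=\ii\Lambda\beta/(1-t^2)$ for $t\neq\pm1$. Since $g_+(\pm1)=0$, the product $g_+\beta$ is Lipschitz. Therefore $h'\in L^2$ and
\begin{equation}
\EE(h)=\int\im(\bar hh')\,\dd t=\int|\beta|^2\chi\left\{\im(\bar ff')+\frac\pi2|f|^2+\frac{\Lambda|f|^2}{1-t^2}\right\}\dd t.\label{Eh}
\end{equation}

The scaling $f_\Lambda(t)=\Lambda^{1/6}f_1(\Lambda^{1/3}t)$ shows that $\|tf\|^2=O(\Lambda^{-2/3})$ and that $\|tf'\|$ does not depend on $\Lambda$. The latter norm is finite, being $\|(\varepsilon\psi)'\|$ for the Airy wavefunction $\psi$. As $0\leq1-|\beta|^2\chi\leq\pi^2t^2/4$ on $\R$, we have $N=\|h\|^2=1-O(\Lambda^{-2/3})$. For the same reason the first term of (\ref{Eh}) is at most $\EE(f)+\frac{\pi^2}4\|tf\|\|tf'\|=\EE(f)+O(1)$. The second term is at most $\pi/2$. In the third, the integrand is non-positive on $I'$, and $\chi/(1-t^2)\leq\chi+t^2$ on $I$. So this term is at most $\Lambda N+\Lambda\|tf\|^2$.

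By (\ref{Airy}), then, $\EE(h)\leq\Lambda N+\zeta\Lambda^{1/3}+O(1)$. For large $\Lambda$ the density $q=|h|^2/N$ satisfies
\begin{equation*}
\int_{I'}q\leq\frac{\eta\|tf\|^2}N\leq\eta,\qquad J(q)\leq\frac{\EE(h)}N\leq\Lambda+\zeta\Lambda^{1/3}+O(1),
\end{equation*}
and (\ref{law}) is proved.

By (\ref{Car}) and subadditivity, $J(m_\rho)\leq\tr H\rho$ for every state, with equality for the states $[q]$. So $W_*$ is also the infimum of the mean energy over the states whose ideal time lies in $[-a,a]$ with probability at least $1-\eta$. In this way (\ref{tail}) and (\ref{law}) give the counterpart, for confidence intervals, of the variance relation of \cite{BF}.

Let us finally restore $\hbar$ and compare three clocks at a large cost $W$. The Cauchy clock of \cite{BP} has $\eta\sim\hbar/(\pi aW)$. The best clock with energies confined to $[0,E]$ is a prolate spheroidal function. Its energy density is symmetric, so $W=E/2$, and Fuchs' asymptotic formula \cite{Fu} gives $\log(1/\eta)\sim aE/\hbar=2aW/\hbar$. The clock (\ref{clock}) has $\log(1/\eta)\sim\pi aW/\hbar$. It reaches the same confidence as the prolate clock with asymptotically $2/\pi$ of the energy, and by (\ref{tail}) no nondemolition measurement of an unsharp time has a better rate.

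\end{document}
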